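# The Price of Limited Foresight in Mechanism Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanism is $k$-step obviously strategyproof ($k$-step OSP) if truthful play is obviously best for an agent who plans only her next $k$ moves. We determine how much welfare this restriction costs in binary allocation problems with $n$ agents and an arbitrary downward-closed constraint. Let $\lambda=2+\frac{\log n}{k+1}$. The optimal approximation ratio of randomized $k$-step OSP mechanisms is $\Theta(\lambda/\log\lambda)$ whenever $k+1\le\log n/(\log\log n)^2$. For all other $k$ we determine it within a factor $O(\log\log\log n)$. The upper bound is prior-free. The lower bound holds for known i.i.d. values and arbitrary payments, on instances where a greedy OSP mechanism with a longer horizon is a constant approximation. Thus welfare guarantees improve essentially linearly with foresight.

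## 1 Introduction

An incentive guarantee helps an agent only if she can recognize it. Obvious strategyproofness (OSP) [7] asks that she can do so without reasoning contingently about the other agents. At each of her moves, the worst outcome of truthful play must be at least as good as the best outcome of a deviation. However, OSP still assumes that she can plan all of her own future moves. Pycia and Troyan [11] drop this assumption, and call a mechanism strongly OSP (SOSP) if it requires no planning at all. Ferraioli and Ventre [6] connect the two notions through *$k$-step OSP*, where the agent plans $k$ moves ahead and makes worst-case assumptions about what she does afterwards. They ask how approximation guarantees deteriorate as $k$ decreases, and call this loss the *price of limited foresight*.

Their answer concerns deterministic mechanisms. Even for a single item, no bounded ratio is possible unless $k$ is about half the size of the type domain. This obstacle disappears with randomization, since a sampled posted price sells one item within a constant factor of the optimum. It therefore leaves open whether foresight matters to a designer who can toss coins or knows the value distribution.

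Two recent papers make the question sharp for downward-closed constraints. Afshinmehr et al. [1] show that the optimal ratio of randomized clock auctions is $\Theta(\log n/\log\log n)$. Zhang [14] shows that general OSP mechanisms do exponentially better, with optimal ratio $\Theta(\log\log n/\log\log\log n)$. His mechanism may return to the same agent with $\Theta(\log n)$ successive offers. Is such long-range planning necessary? What can be achieved when agents plan two moves ahead, or $\sqrt{\log n}$ moves?

### 1.1 Our Contribution

We answer these questions. Throughout, $\lambda=2+\frac{\log n}{k+1}$.

> **Main Theorem 1 (informal).** *For every downward-closed constraint and every $k+1\le\log n/(\log\log n)^2$, there is a randomized prior-free $k$-step OSP mechanism with approximation ratio $O(\lambda/\log\lambda)$. A horizon of $\log n/\log\log n$ is enough for ratio $O(\log\log n)$.*

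> **Main Theorem 2 (informal).** *For every $k$, there is an instance with known i.i.d. values on which every randomized $k$-step OSP mechanism loses a factor $\Omega(\lambda/\log\lambda)$. On the same instance, a greedy OSP mechanism loses only a constant factor.*

The two bounds match, so the ratio is the same with no prior, a correlated prior or an i.i.d. prior. It is also the same whether the benchmark is the optimal welfare or the best OSP mechanism. There are three further consequences.

- The exponential advantage of OSP over clock auctions requires nearly logarithmic foresight. Every constant horizon has ratio $\Theta(\log n/\log\log n)$, even if the mechanism may pay the agents. The best lower bound we know of for this class was Zhang's $\Omega(\log\log n/\log\log\log n)$.
- The hierarchy of horizons is strict in terms of welfare. On some instances, horizon $K$ obtains $\Omega(K/(k+1))$ times the welfare of horizon $k$.
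- The worst-case benefit of foresight comes from the forward greedy direction. Reverse greedy mechanisms (clock auctions) cannot beat $\log n/\log\log n$ with any horizon [1], and we attain that ratio with $k=0$.

For the upper bound, we start from Zhang's mechanism. Running it on $k+1$ consecutive price levels would multiply its ratio by $\lambda$. We instead group the levels into windows, and let each agent receive one offer in each of $k+1$ random windows. A change-of-measure argument shows that the loss from making few offers *adds* to the other losses, and that merging levels into windows saves a factor $\log\lambda$.

For the lower bound, we use nested random sets, as in [1]. To collect the value available at one level, a mechanism must test many agents before it knows which subset it will need next. We show that these tests are inherited by all deeper subsets. The welfare is then bounded by the number of tests that an agent in the deepest subset can undergo, which is $O(k+1)$.

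## 2 Related Work

Li [7] introduced OSP and described OSP mechanisms for binary allocation in terms of personal clocks. Ferraioli, Penna and Ventre [5] characterized them as two-way greedy algorithms. Ferraioli and Ventre [6] extended this to $k$-step OSP, showing that essentially $k+2$ queries per agent suffice. Section 4 contains variants of these structural results, with direct proofs. Randomized OSP mechanisms for multi-item auctions are studied in [12].

Clock auctions are due to Milgrom and Segal [9]. Their welfare under downward-closed constraints was studied in [3, 2, 4] and settled in [1]. The lower bound of [1] covers individually rational OSP mechanisms that never pay the agents. Payments to agents are therefore necessary for our upper bound once $k$ is large. Feldman et al. [4] proposed to grade clock auctions by their complexity, starting from those that offer a single price. Posted prices under downward-closed constraints are studied in [13].

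The closest works are [1] and [14]. The horizon is not a parameter of their bounds, but we borrow from both.

- From Zhang [14] we take the design of the mechanism: an ascending and a descending branch, two running optimization problems with a test for each, the marking of sampled agents, and the potential function. The windows, the random schedule of offers and Lemma 4 are new. Hiding a planted set in random noise also appears in a proof of the spread lemma [10].
- From Afshinmehr et al. [1] we take the random tree of nested sets, and the idea that only a few of its vertices can be exceptional. Both are also used in [14]. The capacities on the levels and the accounting of tests are new.

## 3 Preliminaries

There is a set $N$ of $n\ge4$ agents and a public downward-closed family $\mathcal F\subseteq2^N$ that contains all singletons. Agent $i$ has a private type, or value, $v_i$ in a finite domain $D_i\subset\mathbb R_{\ge0}$. A mechanism serves a set in $\mathcal F$ and charges payments of either sign. Utilities are quasi-linear, and the welfare is the total value of the served agents.

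For $z\in\mathbb R^N_{\ge0}$ and $W\in\mathcal F$, write $z(S)=\sum_{i\in S}z_i$ and
$$\mathrm{opt}(z)=\max_{S\in\mathcal F}z(S),\qquad \mathrm{opt}(z\mid W)=\max_{W\subseteq S\in\mathcal F}z(S).$$
The $i$-th unit vector is $e_i$, and $\log$ is in base 2. We use the standard inequality
$$\mathbb E_P[F]\le \mathrm{KL}(P\|Q)+\ln\mathbb E_Q[e^{F}]\tag{1}$$
for distributions $P,Q$ on a finite set and any real function $F$.

### 3.1 Round-Table Mechanisms

By [6, Theorem 1], which extends [8], it suffices to consider *round-table* mechanisms. Such a mechanism is a tree in which each node $u$ carries current domains $D_i(u)$. At an internal node one agent is queried, and the children partition her current domain into at least two parts. Types in different parts are *separated* at $u$. Leaves carry outcomes. A *leaf for $t$* is one whose domain, for the agent in question, contains $t$. We write $f_i(v)\in\{0,1\}$ for the allocation of $i$.

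**Definition 1 ([6]).** Let $i$ be queried at $u$ and let $t\in D_i(u)$. A leaf is *$k$-reachable* for $t$ from $u$ if it can be reached when $i$ answers according to $t$ at $u$ and at her next $k$ queries. All other answers, including her later ones, are arbitrary. The mechanism is *$k$-step OSP* if, for all such $u$ and $t$, type $t$ weakly prefers every $k$-reachable leaf to every leaf below a child of $u$ that does not contain $t$.

OSP is the case $k=\infty$ and SOSP is the case $k=0$. Every $k$-step OSP mechanism is OSP, and hence $f_i$ is nondecreasing in $v_i$. A randomized $k$-step OSP mechanism is a distribution over deterministic ones. It has *ratio* $\alpha$ if its expected welfare is at least $\mathrm{opt}(v)/\alpha$ for every $v$. Let $\alpha_k(n)$ be the best ratio that can be guaranteed for all constraints and domains with $n$ agents.

Our mechanisms treat each agent in one of three ways, chosen before she first moves.

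- *Exclusion.* She reveals her value, is not served and pays nothing.
- *Single price.* She is asked once whether she accepts a price. She may be served only if she accepts, and she pays the price only if she is served.
- *Descending offers.* She receives offers with decreasing thresholds. If she accepts one, she is served and pays nothing. If she accepts none, she is not served and is paid the last threshold (zero if there was no offer). Truthful play accepts threshold $t$ exactly when $v_i\ge t$.

**Lemma 1.** *A mechanism of this form that makes at most $k+1$ descending offers to each agent is $k$-step OSP and individually rational.*

*Proof.* The first two cases are immediate. In the third, all moves of the agent lie within her horizon. Consider an offer with threshold $t$. If $v_i\ge t$, accepting gives $v_i$, while declining gives $v_i$ or a payment of at most $t$. If $v_i<t$, accepting gives $v_i$, while truthful play gives $v_i$ or a payment larger than $v_i$. ∎

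## 4 Characterizing the Queries that Matter

We first bound what a deterministic $k$-step OSP mechanism can ask. Fix an agent $i$ with domain $t_1>t_2>\dots>t_d$.

**Definition 2 (Dead and Safe Types, Tests).** A type $t$ is *dead* at $u$ if $f_i(t,v_{-i})=0$ for all $v_{-i}\in D_{-i}(u)$. It is *safe* at $u$ if $f_i(t,v_{-i})=1$ for all these profiles. Agent $i$ is *tested at level $j$* at $u$ if $u$ separates $t_j$ from $t_{j+1}$, type $t_j$ is not dead at $u$, and type $t_{j+1}$ is not safe at $u$.

Being dead or safe persists down the tree. Types below a dead type are dead, and types above a safe type are safe.

**Lemma 2 (Few Tests).** *Every $k$-step OSP mechanism has the following properties.*

1. *If $u$ separates types $t<t'$, then $t$ is dead or $t'$ is safe at $u$.*
2. *Along any path, $i$ is tested at no more than $2k+3$ levels.*
3. *If $i$ is tested at level $j\le d-2$ at $u$ and $t_d\notin D_i(u)$, then $t_{j+2}$ is dead at $u$.*

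*Proof.* (1) Otherwise, below $u$ there is a leaf for $t$ where $i$ is served and pays $P$, and a leaf for $t'$ where she is not served and pays $P'$. OSP gives $t-P\ge-P'\ge t'-P$, a contradiction.

(2) Suppose that one node tests three levels $j<j'<j''$. By (1), $t_{j'+1}$ is dead or $t_{j'}$ is safe. Then $t_{j''}$ is dead or $t_{j+1}$ is safe, a contradiction. So the first $k+1$ queries to $i$ test at most $2k+2$ levels.

Let $u_1$ be the first query to $i$ on the path, let $u^*$ be the $(k+2)$-th, and let $D'=D_i(u^*)$. Take a type $s$ separated from $D'$ at $u_1$, and a leaf $\ell$ for $s$ below $u_1$. Shift all payments of $i$ so that she pays zero at $\ell$. Every leaf below $u^*$ is $k$-reachable from $u_1$ for every type in $D'$. Hence these types weakly prefer any such leaf to $\ell$, while $s$ weakly prefers $\ell$. Now consider a test at level $j$ at or below $u^*$.

- Suppose that $i$ is not served at $\ell$. Below $u^*$ she then pays exactly zero when not served, and at most $\min D'$ when served. At the test, type $t_{j+1}$ may get utility zero truthfully, and may get at least $t_{j+1}-\min D'$ by deviating. So $t_{j+1}=\min D'$.
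- Suppose that $i$ is served at $\ell$. Below $u^*$ she then pays exactly zero when served, and receives at least $\max D'$ when not served. At the test, type $t_j$ may get $t_j$ truthfully, and may get at least $\max D'$ by deviating. So $t_j=\max D'$.

In either case, at most one level is tested from $u^*$ onwards.

(3) Type $t_d$ was separated from $D_i(u)$ at an earlier node $u_0$. Since $t_{j+1}$ is not safe, $t_d$ is dead at $u_0$ by (1). Shift payments so that $i$ pays zero at some leaf for $t_d$ below $u_0$. By OSP at $u_0$, her utility is at most zero at every leaf below $u$ where she is not served.

Suppose that $t_{j+2}$ is not dead at $u$. By (1), it is not separated from $t_{j+1}$ at $u$ or earlier. So below $u$ there is a leaf for $t_{j+2}$ where $i$ is served, and by OSP at $u_0$ she pays at most $t_{j+2}$ there. There is also a leaf for $t_j$ where she is served, and by OSP at $u$ she pays at most $t_{j+2}$ there too. Type $t_{j+1}$ can thus get positive utility by deviating at $u$. Since it is not safe, truthful play may give it at most zero, a contradiction. ∎

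## 5 Approximation Guarantee of $k$-step OSP Mechanisms

### 5.1 A Two-Way Greedy Mechanism with Few Offers

**Theorem 1.** *For all integers $k\ge0$ and $b\ge1$ and every downward-closed $\mathcal F$, there is a randomized, prior-free, individually rational $k$-step OSP mechanism with ratio*
$$O\!\left(\lambda/b+2^b\log\log n\right).$$

The mechanism first excludes each agent independently with probability $1/2$. Let $V$ be the largest value revealed, or zero if there is none. It then runs one of three branches, chosen uniformly at random, on the remaining agents.

The *posted-price branch* serves the first agent with $v_i>V$ at price $V$.

The other two branches serve nobody if $V=0$. Otherwise they use the *levels* $V2^{-\ell}$ for $0\le\ell<\Lambda$, where $\Lambda=\lceil\log n\rceil+4$. Let $\bar v_i$ be the largest level that is at most $v_i$. Set $\bar v_i=0$ if there is no such level or if $i$ has been excluded. Both branches depend only on $\bar v$. Until the proof of Theorem 1, we condition on the initial exclusions and write $v$ for $\bar v$. This can only understate the welfare.

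The *ascending branch* offers each agent an independent, uniformly random level as a single price. It serves a feasible set of accepting agents that maximizes the sum of their prices.

**The descending branch.** Split the levels, from the top, into $J=\lceil\Lambda/b\rceil$ *windows* of $b$ consecutive levels (the last may be shorter). Let $a_j$ be the top level of window $j$. Set
$$B=2^b,\quad r=\left\lceil\frac J{k+1}\right\rceil,\quad p=\frac1{2\Lambda},\quad \kappa=\ln\frac8p,\quad K=20B\kappa+1 .$$

A *slot* is a pair $s=(j,i)$ of a window and an agent. Slots are ordered lexicographically. Slot $s$ is *active* if $v_i$ is at least the lowest level of window $j$, and then its weight is $z_s=\min\{v_i,a_j\}$. It is the *home slot* of $i$ if $v_i$ belongs to window $j$.

The following random choices are independent. Each slot is a *scout* with probability $p$. Each agent $i$ has a fair coin $\sigma_i\in\{0,1\}$, a *noise coin* that succeeds with probability $p/8$, and a uniformly random class modulo $r$.

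An agent who owns no scout is a *sample agent* if $\sigma_i=1$ and a *market agent* if $\sigma_i=0$. All agents other than market agents are excluded, so their values are known.

The branch maintains a set $W$ of served agents, initially empty, and two vectors $x,y$. Initially $x_i=v_i$ for sample agents and $x_i=0$ for all others. Initially $y_i$ is $2K$ times the total weight of the active scouts of $i$. The slots $s=(j,i)$ are then processed in order.

1. If $s$ is an active scout, subtract $2Kz_s$ from $y_i$. If $s$ is the home slot of a sample agent, set $x_i=0$.
2. Call a level $t$ *useful* if $\mathrm{opt}(x+te_i\mid W)>\mathrm{opt}(x\mid W)$. Call it *hot* if $\mathrm{opt}(y+Kte_i)>\mathrm{opt}(y)$.
3. Suppose that $i\notin W$ is a market agent whose class is $j$ modulo $r$. If some level of window $j$ is both useful and hot, make her a descending offer at the smallest such level. If she accepts, add her to $W$.
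4. Suppose that $s$ is the home slot of $i$, that $\sigma_i=1$, and that $v_i$ is not hot. *Mark* $i$ if her noise coin succeeds, or if she is a sample agent and $v_i$ is useful. Marking adds $Kv_i$ to both $x_i$ and $y_i$.

If some level is useful then $W\cup\{i\}$ is feasible, so $W$ stays feasible. Each agent receives at most $\lceil J/r\rceil\le k+1$ offers. By Lemma 1, the whole mechanism is $k$-step OSP and individually rational.

Being useful and being hot are both preserved when $t$ increases. Call an active slot *hot* if $z_s$ is hot at that slot, and *good* if $z_s$ is also useful. The analysis uses these sets:

- $G^S$ and $G^M$, the sample agents and the market agents whose home slots are good;
- $I$, the sample agents whose value is useful but not hot at their home slot (all of them are marked);
- $O$, the hot scouts.

Let $x^0,y^0$ be the initial vectors.

**Lemma 3 (Potential).** *For every outcome of the coins,*
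$$\mathrm{opt}(x^0)-\mathrm{opt}(y^0)\le v(W)+v(G^S)-(K-1)v(I)-Kz(O).$$

*Proof.* Consider $\Phi=\mathrm{opt}(x\mid W)-\mathrm{opt}(y)$. At the end $x=y$, so $\Phi\le0$. We bound each change of $\Phi$.

Removing a scout does not increase $\mathrm{opt}(y)$. If the scout is hot, an optimal set for $y+Kz_se_i$ contains $i$. Hence $\mathrm{opt}(y+2Kz_se_i)\ge\mathrm{opt}(y)+Kz_s$, and the removal increases $\Phi$ by at least $Kz_s$.

Marking leaves $\mathrm{opt}(y)$ unchanged, because $v_i$ is not hot. It does not decrease $\mathrm{opt}(x\mid W)$.

At the home slot of a sample agent, setting $x_i=0$ costs nothing if $v_i$ is not useful, and costs at most $v_i$ if $i\in G^S$. If $i\in I$, her weight goes from $v_i$ to $Kv_i$ and she belongs to an optimal set. So $\Phi$ increases by at least $(K-1)v_i$.

Finally, if $i$ accepts a useful level $t$, then $\mathrm{opt}(x\mid W\cup\{i\})\ge\mathrm{opt}(x\mid W)-t$, and $t\le v_i$. ∎

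The main step is to compare $G^S$ with $G^M$. These sets are not symmetric, because the value of a sample agent influences the decisions taken before her home slot. The next lemma charges the asymmetry to the information in the marks and in $W$. The number $r$ of classes does not appear in the bound.

**Lemma 4 (Change of Measure).**
$$\mathbb E\,v(G^S)\le4\,\mathbb E\,v(G^M)+20B\,\mathbb E\big[z(O)+\kappa v(I)+\kappa v(W)\big].$$

*Proof.* Identify each agent of $I$ with her home slot, and each agent of $W$ with the slot at which she accepts. The latter slot is active and hot.

Fix a window $j$. Let $O_j,I_j,W_j$ be the parts of $O,I,W$ in windows $1,\dots,j$. Let $H_j$ be the hot slots and $M_j$ the agents marked in these windows. Put
$$\Gamma_j=\mathbb E\big[|O_j|+\kappa|I_j|+\kappa|W_j|\big].$$
Let $\xi$ list all scout indicators and all coins $\sigma_i$. Let $P$ be the law of $(\xi,M_j,W_j)$. Expectations without a subscript refer to the mechanism.

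At a slot $s$ of these windows, after step 1, we have
$$y=\mu+2K\!\!\sum_{\substack{\text{active scouts}\\ s'=(j',i')\text{ after }s}}\!\!z_{s'}e_{i'},\qquad x=\mu+\!\!\sum_{\substack{\text{sample agents } i'\\ \text{with home after }s}}\!\!v_{i'}e_{i'},\tag{2}$$
where $\mu$ is the sum of $Kv_{i'}e_{i'}$ over the agents of $M_j$ with home slot before $s$. The current $W$ consists of the owners of the slots of $W_j$ before $s$. We use these formulas to define hot and good slots for any triple $(\xi,M_j,W_j)$. If the current $W$ is infeasible, no level counts as useful. Note that $H_j$ depends only on the scouts and on $M_j$.

Define a reference law $Q$ as follows. First draw $\xi$ as in the mechanism. Then put each agent with $\sigma_i=1$ and home slot in windows $1,\dots,j$ into $M_j$, independently with probability $p/8$. Finally put each slot of $H_j$ into $W_j$, independently with probability $p$.

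*The marks carry little information.* Let $\Delta$ be the KL divergence of the $P$-marginal of $(\xi,M_j)$ from its $Q$-marginal. Condition on $\xi$, the classes and the earlier marks. An agent with $\sigma_i=1$ is then marked with probability $0$ if her home slot is hot, $1$ if she is in $I$, and $p/8$ otherwise. These cases contribute at most $p/4$, $\kappa$ and $0$ to the divergence. By the chain rule and data processing,
$$\Delta\le\kappa\,\mathbb E|I_j|+\tfrac p4\,\mathbb E|H_j|.\tag{3}$$

*There are few hot slots.* Under $Q$, the scout indicators are independent of $M_j$. By (2), whether a slot is hot depends only on $M_j$ and on later scouts. Reveal the scouts in reverse order. Since $e^{p/2}(1-p+p/e)\le1$, we get
$$\mathbb E_Q\exp\left(\tfrac p2|H_j|-|O_j|\right)\le1 .$$
By (1), $\frac p2\mathbb E|H_j|-\mathbb E|O_j|\le\Delta$. Together with (3), this gives
$$p\,\mathbb E|H_j|\le4\,\mathbb E|O_j|+4\kappa\,\mathbb E|I_j|.\tag{4}$$

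*The winners carry little information.* Given $(\xi,M_j)$, the $Q$-probability of any set $W_j\subseteq H_j$ is at least $\exp(-\kappa|W_j|-2p|H_j|)$. By (3) and (4),
$$\mathrm{KL}(P\|Q)\le\Delta+\kappa\,\mathbb E|W_j|+2p\,\mathbb E|H_j|\le10\,\Gamma_j .\tag{5}$$

*Comparing sample and market.* Under $Q$, condition on the scouts, $M_j$ and $W_j$. The coins $\sigma_i$ remain independent, and $\Pr[\sigma_i=1]\le1/2$ for $i\notin M_j$. By (2), whether the home slot of $i$ is good depends only on the coins of agents with later home slots.

Consider each $i\notin M_j$ who owns no scout and has a good home slot in window $j$. Let $\theta=v_i/a_j\in(0,1]$. Give her the score $\theta/2$ if $\sigma_i=1$ and $-2\theta$ if $\sigma_i=0$. Let $F$ be the total score. We have $\frac12e^{\theta/2}+\frac12e^{-2\theta}\le1$, since the left side is convex and the inequality holds at $\theta=0$ and $\theta=1$. Revealing the coins in reverse order of home slots gives $\mathbb E_Qe^F\le1$.

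Under $P$, an agent with a good home slot is never marked. Let $G^S_j,G^M_j$ be the parts of $G^S,G^M$ with home slot in window $j$. Then (1) and (5) give
$$\mathbb E\,v(G^S_j)\le4\,\mathbb E\,v(G^M_j)+20\,a_j\Gamma_j .$$

Now sum over $j$. An active slot $s$ of window $j'$ is counted in $\Gamma_j$ only for $j\ge j'$, and $\sum_{j\ge j'}a_j\le2a_{j'}\le Bz_s$. Also $z_s$ is at most the value of the owner of $s$. The claim follows. ∎

Let $\mathrm{Asc}$ and $\mathrm{Desc}$ denote the expected welfare of the two branches.

**Lemma 5.** $\mathrm{opt}(v)\le4(K+4r)\,\mathrm{Desc}+16K\,\mathrm{Asc}$.

*Proof.* By Lemmas 3 and 4 and the choice of $K$,
$$\mathbb E\,\mathrm{opt}(x^0)\le\mathbb E\,\mathrm{opt}(y^0)+K\,\mathrm{Desc}+4\,\mathbb E\,v(G^M).$$
We bound the three expectations.

Each agent is a sample agent with probability at least $(1-pJ)/2\ge1/4$. So $\mathbb E\,\mathrm{opt}(x^0)\ge\mathrm{opt}(v)/4$.

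A market agent declines all offers before her home slot, and declined offers change none of $x,y,W$. So the event $i\in G^M$ is independent of her class. If $i\in G^M$ and her class matches her home window, she receives an offer at a level at most $v_i$ and accepts. Hence $\mathbb E\,v(G^M)\le r\,\mathrm{Desc}$.

The active slots of agent $i$ have distinct levels as weights. So $y^0_i\le4K\zeta_i$, where $\zeta_i$ is the largest weight of an active scout of $i$, or zero if there is none. For each level $t$, $\Pr[\zeta_i\ge t]$ is at most $p$ times the number of levels in $[t,v_i]$. This is at most the probability that $i$ accepts a price of at least $t$ in the ascending branch. Both experiments are independent across agents. By coupling, $\mathbb E\,\mathrm{opt}(y^0)\le4K\,\mathrm{Asc}$. ∎

*Proof of Theorem 1.* We return to the true values, numbered so that $v_1\ge v_2\ge\dots$. Let $\mathrm{OPT}=\mathrm{opt}(v)$, let $\mathrm{OPT}'$ be the optimum without agent 1, and let $\mathrm{Post}$ be the expected welfare of the posted-price branch.

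If $v_1=v_2$, then $v_1\le\mathrm{OPT}'$. If $v_1>v_2$, then with probability $1/4$ agent 2 is initially excluded and agent 1 is not, so $v_1\le4\,\mathrm{Post}$. In both cases $\mathrm{OPT}\le2\,\mathrm{OPT}'+4\,\mathrm{Post}$.

With probability $1/2$, agent 1 is initially excluded, and then $V=v_1$. Given this event, the remaining agents have expected optimum at least $\mathrm{OPT}'/2$. The values below the lowest level sum to at most $V/8\le\mathrm{OPT}/8$, and rounding at most halves the others. So $\mathrm{OPT}'/2\le4\,\mathbb E\,\mathrm{opt}(\bar v)+\mathrm{OPT}/8$, and therefore
$$\mathrm{OPT}\le32\,\mathbb E\,\mathrm{opt}(\bar v)+8\,\mathrm{Post}.$$
By Lemma 5 the ratio is $O(K+r)$. Finally, $K=O(2^b\log\log n)$ and $r=O(1+\lambda/b)$. ∎

### 5.2 Inapproximability Results

**Theorem 2.** *There are constants $g_0$ and $C$ with the following property. For all integers $g\ge g_0$, $L\ge1$ and $n\ge g^{20L}$, there are a downward-closed family on $n$ agents, an i.i.d. value distribution and a number $m>0$ such that:*

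1. *the expected optimum is at most $6mL$, and a deterministic $(L-1)$-step OSP mechanism has expected welfare at least $mL/5$;*
2. *for every $k\ge0$, every randomized $k$-step OSP mechanism has expected welfare at most $Cm(k+1+L/g)$.*

The rest of this section proves the theorem. We take $g_0$ sufficiently large throughout.

**The instance.** Let $m=\lceil n^{1/4}\rceil$. For $0\le j\le L$ set
$$m_j=mg^{4j},\qquad h_j=gm_j,\qquad n_j=ng^{-j}.$$
For $1\le j\le L$, an agent has value $t_j=g^{-4j}$ with probability $q_j=m_j/n_{j-1}$. With the remaining probability she has value $t_{L+1}=0$. The following relations are immediate:
$$t_jm_j=m,\quad q_{j+1}=g^5q_j,\quad m_{j+1}=g^3h_j,\quad h_j/n_j=g^2q_j,\quad q_L\le n^{-1/2}.$$
In particular, value zero has probability at least $1/2$. Also $h_L\le n$ and $e^{-h_0/2}\le n^{-10}$.

The constraint is defined by a rooted tree of depth $L$, which we call the *hierarchy*. We speak of its *vertices*, to distinguish them from the nodes of a mechanism. Each vertex of depth $j-1$ has $n^2g^{m_j}$ children, so there are at most $e^{h_j/2}$ vertices of depth $j$.

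Each vertex $c$ has a *region* $R(c)$ contained in the region of its parent, and the root has region $N$. For $X\subseteq N$, a vertex $c$ of depth $j\ge1$ with parent $c'$ is *$X$-deficient* if
$$|X\cap R(c)|<\nu-\sqrt{2\nu h_j},\qquad\text{where }\nu=|X\cap R(c')|/g .$$

**Lemma 6 (The Hierarchy).** *The regions can be chosen so that:*

1. *every region of depth $j$ has size between $n_j/2$ and $2n_j$;*
2. *every set of at most $m_j$ agents in a region of depth $j-1$ lies in the region of one of its children;*
3. *for every $X\subseteq N$ and every $j$, at most $n$ vertices of depth $j$ are $X$-deficient.*

*Proof.* Let each child keep each agent of its parent's region independently with probability $1/g$.

Property 1 fails at a given vertex with probability at most $2e^{-n_j/8}\le e^{-h_j}$. Property 2 fails for a given vertex and set with probability at most $(1-g^{-m_j})^{n^2g^{m_j}}\le e^{-n^2}$.

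For property 3, fix $X$ and the regions of depth $j-1$. The vertices of depth $j$ are deficient independently, each with probability at most $e^{-h_j}$ by the Chernoff bound. So $n$ of them are deficient with probability at most $(e^{h_j/2}e^{-h_j})^n=e^{-nh_j/2}$.

A union bound over depths, vertices and the $2^n$ sets of agents leaves positive probability. ∎

Fix such regions. A set is feasible if it is contained in $T_1\cup\dots\cup T_L$, where $c_0,\dots,c_L$ is a root-to-leaf path, $T_j\subseteq R(c_j)$ and $|T_j|\le m_j$. By property 2, all singletons are feasible.

Consider the following event.

**(E1)** For every vertex $c$ of depth $d$ and every $d<j\le L$, the number of agents of value $t_j$ in $R(c)$ is between $q_jn_d/4$ and $4q_jn_d$.

Since $q_jn_d\ge m_{d+1}=g^3h_d$, Chernoff bounds and a union bound show that (E1) fails with probability at most $n^{-5}$.

Under (E1), a feasible set has at most $5m_j$ agents of value $t_j$. Indeed, at most $4m_j$ of them lie in $R(c_{j-1})$, and the others lie in $T_1\cup\dots\cup T_{j-1}$. So the optimum is at most $5mL$. Since all values are at most 1, the expected optimum is at most $6mL$.

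Now consider the following greedy mechanism. In phase $j$ it stands at a vertex $c_{j-1}$. It makes descending offers with threshold $t_j$ to the unserved agents of $R(c_{j-1})$, stopping if $m_j$ of them accept. It then moves to a child whose region contains the agents who accepted in this phase. Agents of value $t_j$ decline in earlier phases, so under (E1) each phase collects at least $t_jm_j/4=m/4$. Each agent receives at most $L$ offers. With Lemma 1, this proves part 1 of Theorem 2.

**Following a mechanism.** For part 2 it suffices to consider a deterministic $k$-step OSP mechanism. We need a concentration bound that allows for its adaptivity.

**Lemma 7 (Inspection).** *Let $t,t'$ be types with $\rho=\Pr[t]/\Pr[t']\le1$. An observer follows the run and may adaptively ask further questions, each about the value of one agent. She may also inspect an agent, at most once, and learn her value. She may do so only if that agent's answers so far are consistent with both $t$ and $t'$, or with neither. Let $N_t$ and $N_{t'}$ count the inspected agents of these types. Then for every $h>0$, with probability at least $1-e^{-h}$, at all times*
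$$N_t\le(1+4/g)\rho N_{t'}+2gh .$$

*Proof.* Given the answers so far, the values are independent, and each follows the prior restricted to a set of types. At an inspection, the conditional probability of $t$ is therefore $\rho$ times that of $t'$. So $(1+1/g)^{N_t}(1-\rho/g)^{N_{t'}}$ is a nonnegative martingale starting at 1. By the maximal inequality, it stays below $e^h$ with probability at least $1-e^{-h}$. Take logarithms, and use $\ln(1+1/g)\ge1/(g+1)$ and $-\ln(1-\rho/g)\le\rho/(g-1)$. ∎

Split the visit to each node $u$ into $n$ *steps* $(u,1),\dots,(u,n)$, which take place before the query at $u$ is answered. We maintain growing sets $X_j,Z_j$ for $j\le L-2$ and $Y_j$ for $j\le L$, all initially empty. At step $(u,i)$:

- $i$ joins $X_j$ if she is tested at level $j$ at $u$ and $0\in D_i(u)$;
- $i$ joins $Y_j$ if $v_i=t_j$ and this type is dead at $u$;
- $i$ joins $Z_j$ if $t_j,t_{j+2}\in D_i(u)$ and $t_{j+2}$ is dead at $u$.

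For $j\le L-2$, agent $i$ is *exposed at level $j$* at the first step $(u,i)$ such that $t_j,t_{j+1}\in D_i(u)$ and either $t_{j+1}$ is dead or she is tested at level $j$.

A vertex raises an *alarm* at the first step after which it is deficient for one of the current sets $X_j$ or $Y_j$. Each of these sets takes at most $n+1$ values during a run. By Lemma 6, there are at most $2L^2n(n+1)\le n^3$ alarms.

**Lemma 8.** *With probability at least $1-n^{-2}$, (E1) holds together with the following statements, for all $j\le L-2$.*

**(E2)** *For every vertex $c$ of depth $j-1$, at all times, $X_j\cap R(c)$ contains at most $4q_j|X_j\cap R(c)|+m_j/g$ agents of value $t_j$.*

**(E3)** *For every vertex $c$ of depth $j-1$, at all times, $Z_j\cap R(c)$ contains at most $(1+\frac4g)\frac{q_j}{q_{j+2}}|Y_{j+2}\cap R(c)|+m_j/g$ agents of value $t_j$.*

**(E4)** *If a vertex $c$ of depth $j$ or one of its descendants raises an alarm, then at most $9m_j/g$ agents of value $t_j$ in $R(c)$ are exposed at level $j$ at later steps.*

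*Proof.* For (E2), inspect the agents of $R(c)$ as they join $X_j$. Apply Lemma 7 with $t=t_j$, $t'=0$ and $h=h_{j-1}$. Here $\rho\le2q_j$ and $2gh_{j-1}\le m_j/g$.

For (E3), inspect them as they join $Z_j$, with $t=t_j$, $t'=t_{j+2}$ and the same $h$. An inspected agent of value $t_{j+2}$ belongs to $Y_{j+2}$. In both cases, take a union bound over $j$ and over the at most $e^{h_{j-1}/2}$ vertices $c$.

For (E4), fix $j$ and an index $\ell\le n^3$. At each step $(u,i)$, the observer asks whether $v_i$ is dead at $u$ and, if so, what it is. This lets her track all the alarms, with simultaneous alarms listed in a fixed order. Suppose that the $\ell$-th alarm occurs in the subtree of a vertex $c$ of depth $j$. From the next step on, she inspects the agents of $R(c)$ as they are exposed at level $j$, before asking her other question at that step.

These inspections are allowed for $t=t_j$ and $t'=t_{j+1}$. Indeed, before the exposure both types are in the current domain and neither is dead, so no answer has distinguished them. Under (E1) we have $N_{t'}\le4m_{j+1}$. Lemma 7 with $h=h_0$ gives
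$$N_t\le2g^{-5}\cdot4m_{j+1}+2gh_0\le9m_j/g .$$
A union bound over $j$ and $\ell$ completes the proof. ∎

Call a served agent of value $t_j$ *critical* if $f_i(t_{j+1},v_{-i})=0$.

**Lemma 9 (Few Critical Agents).** *Under (E1)–(E4), the critical agents with values $t_1,\dots,t_{L-2}$ have total value at most $m(16k+32+35L/g)$.*

*Proof.* Let $c_0,\dots,c_L$ and $T_1,\dots,T_L$ witness the feasibility of the served set. Let $\tau_j$ be the first step at which one of $c_j,\dots,c_L$ raises an alarm, or $\infty$ if there is none. Then $\tau_1\le\tau_2\le\dots\le\tau_L$.

A superscript $(j)$ denotes a set just before step $\tau_j$, or at the end of the run if $\tau_j=\infty$. None of $c_j,\dots,c_L$ is deficient for any of the sets $X^{(j)}_{j'}$ or $Y^{(j)}_{j'}$. Define
$$\beta_j=\frac{|X^{(j)}_j\cap R(c_{j-1})|}{n_{j-1}},\qquad \delta_j=\frac{|Y^{(j)}_j\cap R(c_{j-1})|}{m_j}\le4 .$$

We use the following observation twice.

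$(*)$ *Suppose that $t_j\in D_i(u)$, that $t_{j+2}$ is dead at $u$, and that one of $t_j,t_{j+1}$ is in $D_i(u)$ and is not safe. Then $i$ has joined $Z_j$ by step $(u,i)$.*

This is clear if $t_{j+2}\in D_i(u)$. Otherwise $t_{j+2}$ was separated from $D_i(u)$ at an earlier node, and by Lemma 2(1) it was dead there.

*Classifying the critical agents.* Fix $j\le L-2$. A critical agent of value $t_j$ is tested at level $j$ at the node that separates $t_j$ from $t_{j+1}$. So she is exposed at level $j$ at some step.

At most $m_1+\dots+m_{j-1}\le m_j/g$ of these agents lie outside $R(c_j)$. Of those inside, at most $9m_j/g$ are exposed after $\tau_j$, by (E4). At most one is exposed at $\tau_j$.

Consider one who is exposed before $\tau_j$, at a node $u$. If she is tested at level $j$ at $u$ and $0\in D_i(u)$, she belongs to $X^{(j)}_j$. Otherwise $t_{j+2}$ is dead at $u$, either because $t_{j+1}$ is dead or by Lemma 2(3). Since $t_{j+1}$ is not safe, she then belongs to $Z^{(j)}_j$ by $(*)$.

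Let $\gamma_jm_j$ be the number of critical agents of value $t_j$ in $Z^{(j)}_j\cap R(c_{j-1})$. By (E2), the total number of critical agents of value $t_j$ is at most
$$(4\beta_j+\gamma_j+12/g)\,m_j .\tag{6}$$

*Forward tests are inherited by the last region.* The density of $X^{(j)}_j$ at depth $d$ is $|X^{(j)}_j\cap R(c_d)|/n_d$, which is at most 2. For $d\ge j$, the vertex $c_d$ is not deficient. So the density falls by at most $\sqrt{4h_d/n_d}=2g\sqrt{q_d}$ from depth $d-1$ to depth $d$.

These losses sum to at most $4g\sqrt{q_L}\le1/g$. Hence $\beta_j\le|X^{(j)}_j\cap R(c_L)|/n_L+1/g$. By Lemma 2(2), each agent belongs to at most $2k+3$ of the sets $X_j$. Therefore
$$\sum_{j\le L-2}\beta_j\le2(2k+3)+L/g .\tag{7}$$

*The remaining tests telescope.* By $(*)$, $Y^{(j)}_j\subseteq Z^{(j)}_j$. Agents in $Y_j$ are not served, so they are not critical. Thus $Z^{(j)}_j\cap R(c_{j-1})$ contains at least $(\gamma_j+\delta_j)m_j$ agents of value $t_j$.

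For $d\in\{j-1,j,j+1\}$, let
$$\eta_d=\frac{|Y^{(j)}_{j+2}\cap R(c_d)|}{q_{j+2}\,n_d},$$
which is at most 4 by (E1). Then (E3) gives $\gamma_j+\delta_j\le\eta_{j-1}+17/g$.

For $d\in\{j,j+1\}$, the vertex $c_d$ is not deficient and $q_{j+2}n_d\ge g^3h_d$. So $\eta_d\ge\eta_{d-1}-\sqrt{8/g^3}\ge\eta_{d-1}-1/g$. Moreover $\eta_{j+1}\le\delta_{j+2}$, because $\tau_j\le\tau_{j+2}$ and $Y_{j+2}$ only grows. Hence $\gamma_j\le\delta_{j+2}-\delta_j+19/g$, and
$$\sum_{j\le L-2}\gamma_j\le8+19L/g .\tag{8}$$

Multiply (6) by $t_j$, sum over $j$, and apply (7) and (8). ∎

*Proof of Theorem 2, part 2.* The failure of (E1)–(E4) contributes at most $n\cdot n^{-2}$ to the expected welfare. Under (E1), the values $t_{L-1}$ and $t_L$ contribute at most $10m$. Lemma 9 bounds the contribution of the critical agents with larger values.

It remains to bound the served agents of value $t_j$, for $j\le L-2$, who are not critical. By independence,
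$$\Pr[v_i=t_j,\ f_i(t_{j+1},v_{-i})=1]=g^{-5}\Pr[v_i=t_{j+1},\ f_i(v)=1].$$
The expected number of served agents of value $t_{j+1}$ is at most $6m_{j+1}$. So the non-critical agents of value $t_j$ contribute at most $t_jg^{-5}\cdot6m_{j+1}=6m/g$ in expectation. Summing all contributions gives $O(m(k+1+L/g))$. ∎

Taking $L=K+1$ and $g\ge\max\{L,g_0\}$ gives the separation between horizons $K$ and $k$ stated in the introduction. We can now combine the two theorems.

**Corollary 1 (Price of Limited Foresight).** *If $k+1\le\log n/(\log\log n)^2$, then*
$$\alpha_k(n)=\Theta\!\left(\frac{\lambda}{\log\lambda}\right).$$
*For every $k$, the lower bound $\Omega(\lambda/\log\lambda)$ holds with a known i.i.d. prior, and even against the best OSP mechanism. For every $k$, we also have $\alpha_k(n)=O(\lambda+\log\log n)$.*

*Proof.* For the lower bound we may assume that $\lambda$ exceeds a large constant. Apply Theorem 2 with $g=\lceil\lambda\rceil$ and $L=\lfloor\log n/(20\log g)\rfloor$. The loss is $\Omega(\min\{L/(k+1),g\})=\Omega(\lambda/\log\lambda)$.

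If $\lambda\ge(\log\log n)^2$, apply Theorem 1 with $b=\lceil\frac14\log\lambda\rceil$. Then $2^b\log\log n=O(\lambda^{3/4})$, so the ratio is $O(\lambda/\log\lambda)$. The last claim is Theorem 1 with $b=1$. ∎

Zhang [14] proves that OSP mechanisms with signed payments lose a factor $\Omega(\log\log n/\log\log\log n)$ on some instances with known i.i.d. values. This bound applies to every $k$. When $\lambda\le(\log\log n)^2$, the larger of his bound and ours is within a factor $O(\log\log\log n)$ of $\lambda+\log\log n$. So $\alpha_k(n)$ is determined within that factor for all remaining $k$.

## 6 Conclusions

We have determined the trade-off between planning horizon and welfare for downward-closed allocation problems. Up to logarithmic factors in $\lambda$, doubling the horizon halves the approximation ratio, until the ratio approaches that of unrestricted OSP. Neither prior information nor payments to the agents can make up for a short horizon.

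Some questions remain. For $k$ between $\log n/(\log\log n)^2$ and $\log n$, our bounds leave a factor of up to $O(\log\log\log n)$. Our mechanism also solves the welfare maximization problem exactly, and we do not know whether an approximation algorithm can be used instead. Finally, foresight does not improve the worst-case ratio of clock auctions, but it may help on individual instances. How much it helps there is part of the hierarchy question raised in [4].
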